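# Two Sample Quantile Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that a linear quantile regression can be recovered when the outcome and the covariate are never observed together and the two samples share only a binary excluded instrument. For a class of monotone first stages, the whole coefficient process is point identified with no restriction on its smoothness, sign or tails. For any smooth positive first stage with a strictly increasing likelihood ratio, and under regularity conditions on the outcome, the joint distribution is a Lipschitz function of the observed marginals. Counterfactual distributions and averages of quantile coefficients are then estimable at the root-$n$ rate, with finite-sample confidence sets. The proofs rest on a convex potential that solves the homogeneous Monge–Ampère equation. We extend identification to vector and nonlinear specifications, and show that it can fail for arbitrarily rich instruments when the covariate is endogenous.

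## 1 Introduction

An outcome $Y$ and a covariate $X$ are often recorded in different data sets. If both record an excluded instrument $Z$, a linear mean regression can be estimated by two-sample instrumental variables (TSIV), and a binary instrument is enough. That method works because its moment condition splits into a part involving $Y$ and a part involving $X$. The moment condition of quantile regression (Koenker and Bassett, 1978) does not split.

Consider, for example, intergenerational mobility. One sample records children's income, another records parents' income rank, and both record whether the parent finished school. TSIV gives an average slope. It does not say how the slope varies across the income distribution, or how often children of poor parents become rich. A quantile regression on imputed parental rank does not answer these questions either, since it describes $Y$ given $Z$.

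Inoue, Li and Xu (2021) identify the *unconditional quantile effect* (UQE) in this setting by solving an integral equation at one threshold of the outcome. Their nonparametric result relies on a completeness-type condition, which a finitely valued instrument cannot satisfy for a continuous covariate. Their estimator uses a parametric conditional distribution. They leave conditional quantile regression for future research.

This paper gives the quantile counterpart of TSIV. There are three main results.

1. **Identification.** For a class of monotone first stages, a binary instrument identifies every linear quantile model (Theorem 1). If $X$ is a rank and $\mathbb P(Z=1\mid X)$ is monotone, identification holds if and only if the instrument is relevant.
2. **Parametric rate.** For a general smooth first stage and regular quantile functions, the map from the marginals to the joint distribution is Lipschitz (Theorem 2). The joint distribution is then estimable at the same rate as with linked data (Theorem 5).
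3. **Scope.** Identification extends to several covariates, to polynomials and to analytic nonseparable models (Theorem 3). It does not extend to endogenous covariates (Theorem 4).

The key is to use all thresholds at once. At one threshold the data give two equations for an unknown function. Across thresholds these functions are partial derivatives of one convex surface, which is ruled by the quantile lines. The data supply boundary conditions for that surface.

This paper belongs to the literature on data combination, surveyed by Ridder and Moffitt (2007). Point identification there rests mostly on separable moments; see Klevmarken (1982), Angrist and Krueger (1992), Inoue and Solon (2010), Graham, Pinto and Egel (2016), and Schur et al. (2026). Without separability, the literature mainly derives bounds; see Cross and Manski (2002), Fan, Sherman and Shum (2014), D'Haultfœuille, Gaillac and Maurel (2022, 2024), and Fan et al. (2025). To our knowledge, point identification of the quantile regression process from unlinked samples with a binary instrument is new.

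We also draw on work with linked data. Our policy parameters are those of Firpo, Fortin and Lemieux (2009), Rothe (2012), and Chernozhukov, Fernández-Val and Melly (2013). Torgovitsky (2015) and D'Haultfœuille and Février (2015) obtain identification from discrete instruments. Hausman et al. (2021) use linearity at all quantiles to correct for measurement error. Among our tools, the comparison principle for convex envelopes (Oberman and Silvestre, 2011), averaging along characteristics (Golse et al., 1988), and Volterra arguments are classical.

Section 2 describes the model. Section 3 presents the identification results, and Section 4 treats estimation and inference. Section 5 concludes. Proofs are in the Appendix.

## 2 Setup

**Assumption 1 (Data Structure).**

(a) The main sample is i.i.d. from the law of $(Y,Z)$ in the study population. The auxiliary sample is i.i.d. from the law of $(X,Z)$ in an auxiliary population.

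(b) $Z\in\{0,1\}$, and both values have positive probability in both populations.

(c) In both populations, $X$ given $Z=z$ has the same density $f_z$ on $[0,1]$.

Part (c) is the cross-population restriction of Inoue, Li and Xu (2021). A richer instrument can be coarsened to a binary one. The identification results also hold conditionally on further common covariates, on which the coefficients may depend arbitrarily.

**Assumption 2 (Quantile Model).** In the study population,
$$Y=Q(U,X),\qquad Q(u,x)=\alpha(u)+\beta(u)x,$$
where $U$ is uniform on $(0,1)$ and independent of $(X,Z)$. The functions $A:=Q(\cdot,0)$ and $B:=Q(\cdot,1)$ are nondecreasing and left-continuous.

This says that $Q(u,x)$ is the conditional quantile function of $Y$ and that $Z$ is excluded. Let $\mathcal Q$ be the set of all such $Q$. We call the graph of $Q(u,\cdot)$ a *quantile line*.

Write $\Lambda(y,x):=\int_0^1 1\{Q(u,x)\le y\}\,du$ for the conditional distribution function. The two samples identify $f_z$ and
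$$H_z(y):=\mathbb P(Y\le y\mid Z=z)=\int_0^1\Lambda(y,x)f_z(x)\,dx,\qquad z=0,1. \tag{1}$$

## 3 Identification

### 3.1 Parameters of Interest

We are interested in $(\alpha,\beta)$ and in
$$K(x,y):=\int_0^x\Lambda(y,t)\,dt .$$
When $X$ is uniform, $K$ is the joint distribution function of $(X,Y)$. Objects with a tilde refer to a second structure $\tilde Q$ with the same first stage. Define
$$\delta(Q,\tilde Q):=\max_z\|H_z-\tilde H_z\|_\infty,\qquad d_K(Q,\tilde Q):=\|K-\tilde K\|_\infty,$$
$$d_I(Q,\tilde Q):=\sup_\tau\Big|\int_0^\tau(\alpha-\tilde\alpha)\,du\Big|+\sup_\tau\Big|\int_0^\tau(\beta-\tilde\beta)\,du\Big|.$$
We use $d_I$ only for bounded coefficients. Identification means that $\delta=0$ implies $Q=\tilde Q$.

If $g$ has total variation $TV(g)<\infty$, integration by parts gives
$$\sup_y\Big|\int(\Lambda-\tilde\Lambda)(y,x)\,g(x)\,dx\Big|\le\big(\|g\|_\infty+TV(g)\big)\,d_K. \tag{2}$$
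Thus $d_K$ controls the joint distribution whenever $X$ has a density of bounded variation. It also controls the counterfactual distribution $F^G(y):=\int\Lambda(y,x)\,dG(x)$ for any $G$ with such a density.

Let $q_\tau$ be the $\tau$-quantile of $Y$, and suppose its density $f_Y$ is continuous and positive there. The UQE of a marginal distributional shift toward $G$ is
$$UQE_p(\tau,G)=-\frac{F^G(q_\tau)-\tau}{f_Y(q_\tau)}. \tag{3}$$
This and every other UQE is identified once $Q$ is.

**Lemma 1.** *For every $Q\in\mathcal Q$ and every $y$, the function $\Lambda(y,\cdot)$ is monotone.*

### 3.2 Identification with a Monotone First Stage

**Assumption 3.** There are probability measures $\rho_0,\rho_1$ on $(0,1)$ such that $\phi_0(x):=\rho_0((x,1))$ and $\phi_1(x):=\rho_1((0,x))$ are, almost everywhere, linear combinations of $f_0$ and $f_1$.

The assumption involves only the auxiliary population. It holds if $f_0\ne f_1$ are bounded, $f_0$ is nonincreasing and $f_1$ is nondecreasing. In that case take $\phi_0\propto f_1(1-)f_0-f_0(1-)f_1$ and $\phi_1\propto f_0(0+)f_1-f_1(0+)f_0$.

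**Theorem 1.** *Suppose that Assumptions 1–3 hold.*

*(a) $Q$ is identified in $\mathcal Q$.*

*(b) If $\rho_j(dx)\ge\kappa\,dx$ for $j=0,1$ and some $\kappa>0$, then $d_K\le C\sqrt\delta$ on $\mathcal Q\times\mathcal Q$, where $C$ depends only on $(f_0,f_1)$.*

The outcome may have atoms, gaps in its support and no moments. The slope may vanish or change sign infinitely often.

**Example 1 (Rank Covariate).** Let $X$ be uniform and let $\pi(x):=\mathbb P(Z=1\mid X=x)$ be monotone. If $\pi$ is not constant on $(0,1)$, Assumption 3 holds with $\rho_0=\rho_1\propto d\pi$. Part (b) applies if $|\pi'|$ is bounded away from zero. If $\pi$ is constant, every structure is observationally equivalent to one with zero slope. Relevance is therefore necessary and sufficient.

To see why the theorem holds, suppose that $\beta$ is positive and bounded away from zero, and that $Y$ is bounded. Define the potential
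$$P(x,y):=\int_0^1\frac{(y-Q(u,x))_+}{\beta(u)}\,du. \tag{4}$$
It is convex and satisfies $P(0,y)-P(x,y)=K(x,y)$. Because quantile lines do not cross, $P$ is affine along each of them. Hence $\det D^2P=0$. Equation (1) becomes
$$P(0,y)-\int P\,d\rho_0=\int\Lambda\phi_0\,dx,\qquad P(1,y)-\int P\,d\rho_1=-\int\Lambda\phi_1\,dx, \tag{5}$$
where the integrals are taken at height $y$. The right-hand sides are observed.

The difference of two potentials is convex along one family of lines and concave along the other. If both solve (5), its extrema at each height are attained in the interior. Its oscillation in $x$ is then a convex function of $y$ that vanishes at infinity, so it is zero.

### 3.3 Identification with a Smooth First Stage

We now drop monotonicity of the densities and strengthen the conclusion, at the price of regularity conditions on $Q$.

**Assumption 4.** The densities $f_0,f_1$ are positive and belong to $C^4[0,1]$. The ratio $\lambda:=f_1/f_0$ satisfies $\lambda'(0)\ne0$ and $\lambda(0)\ne\lambda(1)$. Moreover, $\mathbb E[X\mid Z=0]\ne\mathbb E[X\mid Z=1]$.

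The last inequality is the TSIV rank condition. All three inequalities hold if $\lambda'>0$. They also hold on an open dense set of smooth positive first stages.

For $L>1$, let $\mathcal Q_L$ be the set of $Q\in\mathcal Q$ for which $A$ and $B$ are Lipschitz on $[0,1]$ and
$$|A|,|B|\le L,\qquad L^{-1}\le A',B'\le L\ \text{ a.e.},\qquad |\beta|\ge L^{-1}.$$
Thus the conditional density of $Y$ is bounded above and below on its support. The slope is bounded away from zero, and its sign is unknown.

The main result of the paper is the following.

**Theorem 2.** *Suppose that Assumptions 1, 2 and 4 hold. There is a constant $C$, depending only on $(f_0,f_1,L)$, such that*
$$d_K(Q,\tilde Q)+d_I(Q,\tilde Q)\le C\,\delta(Q,\tilde Q)\qquad\text{for all }Q,\tilde Q\in\mathcal Q_L .$$

Although (1) is an integral equation of the first kind, recovering the joint distribution from it is a well-posed problem in this model.

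**Remark 1.** Under Assumption 3, identification is constructive. Let $Q\in\mathcal Q_L$ have positive slope. Subtract an affine function of $y$ from $P$ so that $P(x,-2L)=0$ and $P(x,2L)=-x$. Then $P$ is the largest continuous convex function on $[0,1]\times[-2L,2L]$ that satisfies these two conditions and (5) with "$\le$" in place of "$=$". It therefore solves an infinite-dimensional linear program.

Indeed, suppose $R$ is feasible and $R-P$ has a positive maximum. Take a maximizer with the largest $y$; then $|y|<2L$. By the inequalities in (5), we may take $0<x<1$. Through this point passes a line of positive slope along which $P$ is affine. On that line $R-P$ is convex with an interior maximum, hence constant, which is a contradiction.

### 3.4 Identification in Richer Specifications

Here $Z$ may take any number of values. We keep $Y=Q(U,X)$, with $U$ uniform and independent of $(X,Z)$, and regard every $H_z$ and $f_z$ as known.

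**Theorem 3.** *In each of the following cases, $Q$ is identified within the stated class.*

*(a) Vector covariate. Let $X\in[0,1]^p$. The $f_z$ are $C^{p+3}$ near the origin, and the vectors $(f_z(0),\nabla f_z(0))$ span $\mathbb R^{p+1}$. The class is $Q(u,x)=\alpha(u)+\beta(u)^\top x$, where on $[0,1]$ the function $\alpha$ is increasing and bi-Lipschitz, and each $\beta_i$ is continuous and positive.*

*(b) Polynomials. Let $X\in[0,1]$. The $f_z$ are real analytic on $[0,1]$ and span a space of dimension at least $k\ge2$. The class is $Q(u,x)=\sum_{j<k}\beta_j(u)x^j$, with $\beta_j\in C^\infty[0,1]$ and $Q_u,Q_x>0$ on $[0,1]^2$.*

*(c) Analytic models. Let $X\in[0,1]$. The $f_z$ are real analytic on $[0,1]$ and span an infinite-dimensional space. The class consists of all real analytic $Q$ on $[0,1]^2$ with $Q_u,Q_x>0$.*

Parts (a) and (b) need only one instrument value per coefficient function. Part (c) does not need completeness. For example, it covers $f_z(x)\propto\exp\{z(x-\frac12)^2\}$ for $z=0,1,2,\dots$. In that design every function odd about $\frac12$ has conditional mean zero, so both completeness and the TSIV rank condition fail.

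### 3.5 Endogenous Covariate

TSIV for means allows $X$ to be endogenous. One might hope for the same in the instrumental quantile model of Chernozhukov and Hansen (2005), where $U$ is uniform and independent of $Z$ but may depend on $X$. The next result shows otherwise.

**Theorem 4.** *Let $Z$ be arbitrary, with $\inf_{z,x}f_z(x)>0$. Let the data be generated by Assumption 2, with $\alpha,\beta\in C^\infty[0,1]$, $Q_u>0$ and $\beta>0$. Suppose $\alpha'\beta''-\alpha''\beta'$ has no zero on an open interval $I\subset(0,1)$, and let $I_0\subset I$ be a compact interval.*

*There is $\eta>0$ with the following property. Every smooth linear $\tilde Q$ that equals $Q$ for $u\notin I_0$ and satisfies $\|\tilde Q-Q\|_{C^3}<\eta$ is observationally equivalent to $Q$ in the model that requires only $U$ to be independent of $Z$.*

Such an interval exists unless $\beta$ is an affine function of $\alpha$, which is the location-scale model. Outside that case, not even a complete instrument can replace exogeneity. The condition corresponds to nonzero curvature of the web formed by the level curves of $x$, $u$ and $Q$ (Blaschke and Bol, 1938).

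## 4 Estimation and Inference

### 4.1 Estimation Procedure

We return to Assumptions 1 and 2. Let $n$ be the smallest of the four sample sizes obtained by splitting each sample by $Z$. Let the parameter space $\Theta$ be $\mathcal Q$ or $\mathcal Q_L$, and fix a level $a\in(0,1)$.

**Algorithm 1 (Minimum Distance Estimator).**

1. Compute the empirical distribution functions $\hat H_z$ of $Y$ and $\hat F_z$ of $X$ given $Z=z$.
2. For $\tilde Q\in\Theta$, set
$$S_n(\tilde Q):=\max_z\sup_y\Big|\hat H_z(y)-\int\tilde\Lambda(y,x)\,d\hat F_z(x)\Big|.$$
3. Choose $\hat Q\in\Theta$ with $S_n(\hat Q)\le\inf_\Theta S_n+1/n$.
4. Set $c_n:=\sqrt{2\log(8/a)/n}$ and $\mathcal C_n:=\{\tilde Q\in\Theta:S_n(\tilde Q)\le c_n\}$.

The procedure uses no bandwidth and no estimate of the first-stage density.

### 4.2 Large Sample Results

**Theorem 5.** *Suppose that Assumptions 1 and 2 hold and that $Q\in\Theta$. Conditionally on the instruments, with probability at least $1-a$, we have $Q\in\mathcal C_n$, and every $\tilde Q\in\mathcal C_n\cup\{\hat Q\}$ satisfies the following.*

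*(a) If $\Theta=\mathcal Q$ and the conditions of Theorem 1(b) hold, then $d_K(Q,\tilde Q)\le C\sqrt{c_n}$.*

*(b) If $\Theta=\mathcal Q_L$ and Assumption 4 holds, then $d_K(Q,\tilde Q)+d_I(Q,\tilde Q)\le Cc_n$.*

*The constants do not depend on $Q$, $n$ or $a$.*

In case (b), the following are all estimated at the root-$n$ rate:

- the joint distribution of $(X,Y)$;
- the counterfactual distributions covered by (2);
- the averages of $\alpha$ and $\beta$ over any fixed interval of quantiles.

Projecting $\mathcal C_n$ gives simultaneous confidence bands. In case (a), the rate $n^{-1/4}$ holds uniformly over all linear quantile models.

**Remark 2.** The rate in (b) cannot be improved even with linked data. Take a smooth $Q$ satisfying the bounds of $\mathcal Q_L$ strictly, and let $Q_t(u,x)=Q(u+t\zeta(u),x)$ with $0\ne\zeta\in C_c^\infty(0,1)$. The laws of $(Y,X,Z)$ are at Hellinger distance $O(t)$, whereas $d_K(Q,Q_t)\asymp t$. Le Cam's two-point bound applies with $t\asymp n^{-1/2}$.

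**Remark 3.** In case (b), $F^G$ is $L$-Lipschitz and $f_Y$ is continuous and positive at $q_\tau$. If $G$ has a density of bounded variation, (2) gives $\hat F^G(\hat q_\tau)-F^G(q_\tau)=O_p(n^{-1/2})$, where $\hat q_\tau$ is the sample quantile. The only slower term in the plug-in estimator of (3) is the estimate of $f_Y(q_\tau)$, as in Inoue, Li and Xu (2021).

## 5 Concluding Remarks

A binary instrument is enough to run a quantile regression across two unlinked samples. Under regularity conditions, it recovers the joint distribution at the parametric rate.

Several questions remain open. We have not derived the limit distribution of $\hat Q$, and the constant in Theorem 2 is not explicit. We do not know whether the exponent in Theorem 1(b) is sharp. Finally, the criterion $S_n$ is not convex in the coefficients, so a sample version of the linear program in Remark 1 would be useful in practice.

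## Appendix

### A Proofs of Lemmas and Theorems in Section 3

The constant $C$ may change from line to line. We often use Gronwall's lemma in this form: if $e\ge0$ is bounded and $e(y)\le C\int_{s}^y e$ almost everywhere on an interval starting at $s$, then $e=0$ almost everywhere there.

***Proof of Lemma 1:*** Suppose $\Lambda(y,0)\ge\Lambda(y,1)$; the other case is symmetric. The indicator $1\{Q(u,x)\le y\}$ equals one for $u<\Lambda(y,1)$ and zero for $u>\Lambda(y,0)$. For $u$ strictly between these values, $A(u)\le y<B(u)$, so the indicator is nonincreasing in $x$. ∎

***Proof of Theorem 1:*** Let $\delta=\delta(Q,\tilde Q)$ and $J=K-\tilde K$. Put
$$\omega(y):=\max_xJ(x,y)-\min_xJ(x,y),\qquad\Omega:=\sup_y\omega(y).$$
Since $J(0,y)=0$, we have $d_K\le\Omega$. By dominated convergence, $\omega(y)\to0$ as $|y|\to\infty$. Fubini's theorem gives
$$\int\Lambda\phi_0\,dx=\int K\,d\rho_0,\qquad\int\Lambda\phi_1\,dx=K(1,y)-\int K\,d\rho_1 .$$
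The left-hand sides are fixed linear combinations of $H_0(y)$ and $H_1(y)$. Hence
$$\Big|J(j,y)-\int J(x,y)\,\rho_j(dx)\Big|\le C\delta,\qquad j=0,1. \tag{A.1}$$

*Step 1: locating the maximum of $\omega$.* Let $\mu_j=\int\phi_j\,dx>0$ and $D(x,y)=K(x,y)-xK(1,y)$. Define
$$T(y):=\int\Lambda(y,x)\Big(\frac{\phi_0}{\mu_0}-\frac{\phi_1}{\mu_1}\Big)dx=\frac1{\mu_0}\int D\,d\rho_0+\frac1{\mu_1}\int D\,d\rho_1 .$$
Then $|T-\tilde T|\le C\delta$. The function $T$ is continuous, because a quantile line of nonzero slope contributes a continuous function of $y$ and a horizontal line contributes zero.

By Lemma 1, $D(\cdot,y)$ is concave or convex, and it vanishes at $0$ and $1$. So it has one sign, and $|D(x,y)|\ge\min(x,1-x)\max_t|D(t,y)|$. It follows that $\max_x|D|\le C|T|$, and likewise for $\tilde D$.

Now $J=D-\tilde D+xJ(1,y)$. By (A.1) with $j=0$,
$$\mu_0|J(1,y)|\le C\delta+\max_x|D-\tilde D|.$$
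Therefore $\omega(y)\le C(|T(y)|+\delta)$.

Suppose that $\Omega>C_1\delta$, with $C_1$ a large constant. The limit points of sequences $y_n$ with $\omega(y_n)\to\Omega$ form a nonempty compact set. Let $y_0$ be its largest element. By continuity of $T$, we have $\Omega\le C(|T(y_0)|+\delta)$. For $C_1$ large enough, $T(y_0)$ and $\tilde T(y_0)$ are thus nonzero and have the same sign. Reflecting $x\mapsto1-x$ preserves Assumption 3 and $\omega$ and reverses this sign, so we may take it to be positive.

*Step 2: local potentials.* Since $T(y_0)>0$, the function $\Lambda(y_0,\cdot)$ is nonincreasing and nonconstant on $(0,1)$. Hence some $u_0$ satisfies $A(u_0)<y_0<B(u_0)$. Fix a compact interval $I\subset(A(u_0),B(u_0))$ with $y_0$ in its interior. Let $c>0$ be its distance from $\{A(u_0),B(u_0)\}$.

Consider an affine function on $[0,1]$ that takes a value in $I$. If it lies weakly above $Q(u_0,\cdot)$, its right endpoint is at least $B(u_0)$. If it lies weakly below, its left endpoint is at most $A(u_0)$. In both cases its slope is at least $c$.

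Let $\mathcal U$ be the set of $u$ whose quantile line takes a value in $I$. Let $m$ be the measure of those $u$ whose line lies entirely below $I$. On $[0,1]\times I$, define
$$P(x,y):=\int_{\mathcal U}\frac{(y-Q(u,x))_+}{\beta(u)}\,du-mx .$$
Since $\beta\ge c$ on $\mathcal U$, this function is finite, convex and Lipschitz. Also $P(0,y)-P(x,y)=K(x,y)$.

Fix $x\in(0,1)$. We claim that $P$ is affine along some line of positive slope through $(x,y_0)$. Let $\ell_-$ be the supremum of the quantile lines with $Q(u,x)\le y_0$, and let $\ell_+$ be the infimum of the others. These are monotone limits of affine functions that stay bounded at the interior point $x$, so they are finite and affine. They satisfy $\ell_-\le\ell_+$, and some convex combination $\ell$ passes through $(x,y_0)$. If one of the two families is empty, take instead a vertical translate of the other limit.

Every quantile line lies weakly on one side of $\ell$. So each integrand of $P$ is affine along $\ell$, and $\ell$ has slope at least $c$. This proves the claim.

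Construct $\tilde P$ in the same way, shrinking $I$ if necessary, and let $w=P-\tilde P$. Then $J(x,y)=w(0,y)-w(x,y)$. In particular, $\omega$ is continuous on $I$ and $\omega(y_0)=\Omega$.

*Step 3: the maximum principle.* Suppose $w(\cdot,y_0)$ attains its maximum at some $x_1\in(0,1)$ and its minimum at some $x_2\in(0,1)$. Parametrize by height a line $y\mapsto(\tilde\xi(y),y)$ through $(x_1,y_0)$ along which $\tilde P$ is affine. Similarly, take a line $y\mapsto(\xi(y),y)$ through $(x_2,y_0)$ along which $P$ is affine. Near $y_0$, the function
$$y\mapsto w(\tilde\xi(y),y)-w(\xi(y),y)$$
is convex and at most $\omega(y)\le\Omega$. It equals $\Omega$ at $y_0$, so it is constant. Hence $\omega=\Omega$ near $y_0$, which contradicts the choice of $y_0$.

Thus one of the two extrema of $J(\cdot,y_0)$ is attained at an endpoint $j$ and at no interior point. By (A.1),
$$\int|J(x,y_0)-J(j,y_0)|\,\rho_j(dx)\le C\delta. \tag{A.2}$$
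The integrand is positive on $(0,1)$, so (A.2) is impossible if $\delta=0$. In that case $\Omega=0$. Then $\Lambda(\cdot,x)=\tilde\Lambda(\cdot,x)$ for almost every $x$, and two such values of $x$ give $Q=\tilde Q$. This proves (a).

For (b), the integrand in (A.2) is 1-Lipschitz and takes both values $0$ and $\Omega$. The integral is therefore at least $\kappa\Omega^2/2$. Hence $\Omega\le\max(C_1\delta,C\sqrt\delta)$, and $\delta\le1$. ∎

***Proof of Theorem 2:*** We use Theorem 3(a), which is proved independently below. Its condition holds with $p=1$ because $\lambda'(0)\ne0$.

The model implies
$$\mathbb E[Y\mid Z=1]-\mathbb E[Y\mid Z=0]=\big(\mathbb E[X\mid Z=1]-\mathbb E[X\mid Z=0]\big)\int_0^1\beta\,du .$$
If $\beta$ and $\tilde\beta$ have opposite signs, this and $|Y|\le L$ bound $\delta$ away from zero. The claim then follows because $d_K$ and $d_I$ are bounded. If both slopes are negative, replace $Q(u,x)$ by $-Q(1-u,x)$, and likewise for $\tilde Q$. We may therefore assume that $L^{-1}\le\beta,\tilde\beta\le2L$.

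*Step 1: preliminaries.* Define $P,\tilde P$ by (4), and put
$$w=P-\tilde P,\qquad\sigma:=\max\{|w(x,y)|:0\le x\le1,\ |y|\le2L\}.$$
We have $w=0$ for $y\le-L$. For $y\ge L$, $w$ is an affine function of $y$ alone. Thus $|w|\le C(1+|y|)\sigma$.

Extend $A$ and $B$ to $\mathbb R$ with slope one outside $[0,1]$. The extended quantile lines cover the strip $[0,1]\times\mathbb R$, and $P$ is affine along each. Do the same for $\tilde Q$. Then $w$ is concave along the lines of $Q$ and convex along those of $\tilde Q$.

Since $\lambda(0)\ne\lambda(1)$, the span of $f_0,f_1$ contains $\phi_0,\phi_1$ with
$$\phi_0(0)=\phi_1(1)=1,\qquad\phi_0(1)=\phi_1(0)=0.$$
Put $\rho_0=-\phi_0'$ and $\rho_1=\phi_1'$. These functions may change sign. Because $\phi_1\propto f_0(\lambda-\lambda(0))$, we have $\rho_1(0)\ne0$. Since $w_x=\tilde\Lambda-\Lambda$, integration by parts gives
$$\Big|w(j,y)-\int_0^1w(x,y)\rho_j(x)\,dx\Big|\le C\delta,\qquad j=0,1. \tag{A.3}$$

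We claim that $\sigma\le C\delta$. If not, there are pairs $Q_n,\tilde Q_n$ with $\sigma_n>0$ and $\delta_n/\sigma_n\to0$. The $\sigma_n$ are bounded, so $\delta_n\to0$. Along a subsequence, both structures converge uniformly to members of $\mathcal Q_L$ with the same $H_z$. By Theorem 3(a), the two limits are the same $Q$. Set $v_n=w_n/\sigma_n$, a locally uniformly bounded sequence.

*Step 2: compactness.* Let $a_{nj}(y)=\int_0^1v_n(x,y)\rho_j(x)\,dx$. Put $V_n(x,u)=v_n(x,Q_n(u,x))$, which is concave in $x$. Changing variables to $u$ gives
$$a_{nj}(y)=\int_{B_n^{-1}(y)}^{A_n^{-1}(y)}V_n(\xi,u)\,\rho_j(\xi)\,\frac{(1-\xi)A_n'(u)+\xi B_n'(u)}{\beta_n(u)}\,du,\qquad\xi=\frac{y-\alpha_n(u)}{\beta_n(u)} .$$
Let $y$ lie in a bounded set and increase it by a small $t>0$. The limits of integration and $\xi$ move by at most $Lt$.

Values of $u$ within $\sqrt t$ of the limits contribute $O(\sqrt t)$. For the remaining $u$, the point $\xi$ stays at distance at least $c\sqrt t$ from $\{0,1\}$, for some $c>0$. There a bounded concave function has Lipschitz constant $O(1/\sqrt t)$. Hence
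$$|a_{nj}(y+t)-a_{nj}(y)|\le C\sqrt t\qquad\text{uniformly in }n .$$
By the Arzelà–Ascoli theorem and (A.3), along a subsequence $v_n(j,\cdot)$ converges locally uniformly to a continuous function, for $j=0,1$.

By concavity, $v_n(x,y)$ is at least the linear interpolation of its two boundary values along the line of $Q_n$ through $(x,y)$. By convexity, it is at most the interpolation along the line of $\tilde Q_n$. Both families of lines converge to those of $Q$, so both bounds have the same locally uniform limit.

Thus $v_n$ converges locally uniformly to a continuous $v\not\equiv0$. This limit is affine along every line of $Q$, vanishes for $y\le-L$, and satisfies
$$v(j,y)=\int_0^1v(x,y)\rho_j(x)\,dx,\qquad j=0,1. \tag{A.4}$$

*Step 3: the limit is zero.* Index the lines of $Q$ by their intercept, as $y=s+b(s)x$. The function $b$ is Lipschitz and takes values in $[L^{-1},2L]$. Write
$$v(x,s+b(s)x)=h(s)+x\,g(s),$$
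with $h$ and $g$ continuous. Let $s_*$ be the largest number such that $h=g=0$ on $(-\infty,s_*]$. It is finite because $v\not\equiv0$.

Let $s_*<y<s_*+1/L$. The line through $(1,y)$ has intercept below $s_*$, so $v(1,y)=0$. Changing variables from $x$ to $s$ in (A.4) gives
$$h(y)=\int_{s_*}^yN_0(y-s,s)\,ds,\qquad0=\int_{s_*}^yN_1(y-s,s)\,ds, \tag{A.5}$$
where
$$N_j(t,s):=\big(h(s)+xg(s)\big)\,\rho_j(x)\,\frac{1+b'(s)x}{b(s)}\quad\text{evaluated at }x=t/b(s).$$
The function $N_j$ and its first two $t$-derivatives are bounded by $C(|h(s)|+|g(s)|)$. Moreover,
$$N_j(0,s)=\frac{\rho_j(0)h(s)}{b(s)},\qquad\partial_tN_1(0,s)=\frac{\rho_1(0)g(s)}{b(s)^2}+O(|h(s)|).$$

Put $S(y)=\int_{s_*}^y(|h|+|g|)$. The first equation in (A.5) shows that $h$ is Lipschitz and $|h|\le CS$. Differentiating it gives $|h'|\le CS$ almost everywhere. Differentiating the second equation twice gives, almost everywhere,
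$$0=\rho_1(0)\,(h/b)'(y)+\partial_tN_1(0,y)+\int_{s_*}^y\partial_t^2N_1(y-s,s)\,ds .$$
Since $\rho_1(0)\ne0$, this yields $|g|\le CS$. By Gronwall's lemma, $h=g=0$ on an interval to the right of $s_*$, a contradiction. Hence $\sigma\le C\delta$.

*Step 4: the two distances.* We have $K-\tilde K=w(0,y)-w(x,y)$, which vanishes for $|y|\ge L$. So $d_K\le2\sigma$.

Fix $x\in\{1/3,2/3\}$. Let $b_x(y)$ be the slope of the line of $Q$ through $(x,y)$. It is bounded and Lipschitz in $y$, with constants depending only on $L$. The function $w$ is $C^1$. Along that line it is concave and of size $O(\sigma)$, so $|w_x+b_xw_y|\le C\sigma$ for $|y|\le L$. Integrating by parts,
$$\int_{-L}^y(\Lambda-\tilde\Lambda)(t,x)\,dt=\int_{-L}^yb_x(t)\,w_y(x,t)\,dt+O(\sigma)=O(\sigma).$$
The left-hand side is constant for $y\ge L$ and zero for $y\le-L$, so the bound holds for all $y$. Finally,
$$\int_0^\tau Q(u,x)\,du=\sup_y\Big\{\tau y-\int_{-\infty}^y\Lambda(t,x)\,dt\Big\}.$$
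Hence $\sup_\tau|\int_0^\tau(Q-\tilde Q)(u,x)\,du|\le C\sigma$ at both values of $x$. By linearity in $x$, $d_I\le C\sigma$. ∎

***Proof of Theorem 3:*** Let $Q$ and $\tilde Q$ generate the same $H_z$. Then $\int(\Lambda-\tilde\Lambda)\psi\,dx=0$ for every $\psi$ in the span of the $f_z$. In all three cases, $Q(0,0)=\tilde Q(0,0)$, because this is the smallest lower endpoint of the supports of the $H_z$. Normalize it to zero.

*Part (a).* Choose $\psi_0=1+O(|x|)$ and $\psi_i=x_i+O(|x|^2)$, $i=1,\dots,p$, in the span. Let $m=(\alpha^{-1})'$ and $b=\beta\circ\alpha^{-1}$. Then
$$\int\Lambda(y,x)\psi_i(x)\,dx=\int_{s<y}m(s)\,M_i(y-s,b(s))\,ds,\qquad M_i(t,b):=\int_{b^\top x\le t}\psi_i(x)\,dx .$$
Let $\Pi=b_1\cdots b_p$, and let $\Sigma$ be the standard simplex in $\mathbb R^p$. For small $t\ge0$,
$$M_i(t,b)=\frac{t^p}{\Pi}\int_\Sigma\psi_i\Big(\frac{tr_1}{b_1},\dots,\frac{tr_p}{b_p}\Big)dr .$$
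The leading terms are $t^p/(p!\,\Pi)$ for $i=0$ and $t^{p+1}/((p+1)!\,b_i\Pi)$ for $i\ge1$. The $t$-derivatives up to order $p+2$ are Lipschitz in $b$ on compact subsets of $(0,\infty)^p$.

Let $u_*$ be the largest number such that $Q=\tilde Q$ for $0\le u<u_*$, and suppose $u_*<1$. Put $s_*=\alpha(u_*)=\tilde\alpha(u_*)$. The contributions of $s<s_*$ to the two structures cancel. For $y$ slightly above $s_*$, differentiate equation $i=0$ a total of $p+1$ times, and each other equation $p+2$ times. This gives, almost everywhere,
$$\Big|\frac m\Pi-\frac{\tilde m}{\tilde\Pi}\Big|(y)+\sum_{i=1}^p\Big|\frac m{b_i\Pi}-\frac{\tilde m}{\tilde b_i\tilde\Pi}\Big|(y)\le C\int_{s_*}^y\big(|m-\tilde m|+|b-\tilde b|\big)\,ds .$$
The map $(m,b)\mapsto(m/\Pi,m/(b_1\Pi),\dots,m/(b_p\Pi))$ has a Lipschitz inverse on compact subsets of $(0,\infty)^{p+1}$. Gronwall's lemma gives $(m,b)=(\tilde m,\tilde b)$ almost everywhere on an interval to the right of $s_*$. So $Q=\tilde Q$ beyond $u_*$, a contradiction.

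*Parts (b) and (c), Step 1: Taylor coefficients at the corner.* By analyticity and Gaussian elimination, the span contains functions $\psi_i=x^{r_i}(1+O(x))$ with distinct integers $r_i\ge0$. There are $k$ of them in case (b) and arbitrarily many in case (c). The matrix $[(r_i+j)!]_{1\le i\le k,\ 0\le j<k}$ is nonsingular for any $k$. Indeed, $(r+j)!/r!$ is a monic polynomial of degree $j$ in $r$, so the determinant is a nonzero multiple of a Vandermonde determinant.

Let $a=Q_u(0,0)$ and $b=Q_x(0,0)$. As $y\downarrow0$, $\Lambda(y,yt)/y\to(1-bt)_+/a$. The convergence is bounded, and the functions vanish outside a fixed bounded range of $t$. Hence
$$\int\Lambda(y,x)\psi_i(x)\,dx\sim\frac{y^{r_i+2}}{a\,b^{r_i+1}(r_i+1)(r_i+2)} .$$
Two values of $i$ determine $a$ and $b$, so these are the same for $\tilde Q$.

Suppose $\Delta:=\tilde Q-Q$ has a first nonzero homogeneous Taylor term $\Delta^{(N)}=\sum_jc_ju^{N-j}x^j$, with $N\ge2$. The mean value theorem gives $|\Lambda-\tilde\Lambda|(y,\cdot)\le Cy^N$. It also gives
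$$y^{-N}(\Lambda-\tilde\Lambda)(y,yt)\to a^{-1}\Delta^{(N)}\big((1-bt)/a,\ t\big)\quad\text{for }t<1/b,$$
while the limit is zero for $t>1/b$. Integrating against $t^{r_i}$ and evaluating the beta integrals yields
$$\sum_jc_j\,(a/b)^j\,(N-j)!\,(r_i+j)!=0\qquad\text{for every }i .$$
In case (b) only indices $j<k$ occur. In case (c) we use $N+1$ of the equations. Either way all $c_j$ vanish, a contradiction. So the Taylor series of $\Delta$ at the origin is zero, which proves (c).

*Part (b), Step 2: propagation.* Write $\Delta=\sum_{j<k}\Delta_j(u)x^j$. By Step 1, $\Delta_j(0)=0$ for all $j$. Let $u_*$ be the largest number with $\Delta=0$ for $u\in[0,u_*]$, and suppose $u_*<1$. Take $v$ slightly above $u_*$ and let $y=Q(v,0)$.

Where $Q(u_*,x)\ge y$, we have $\Lambda(y,x)=\tilde\Lambda(y,x)$. The remaining $x$ solve $Q(u,x)=y$ for some $u\in(u_*,v]$. They have the form $x=(v-u)\gamma(v,u)$, with $\gamma$ smooth and positive. At these points,
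$$(\Lambda-\tilde\Lambda)(y,x)=\tilde\Lambda(\tilde Q(u,x),x)-\tilde\Lambda(Q(u,x),x)=\Delta(u,x)\,\varpi(u,x),$$
where $\varpi:=\int_0^1\tilde\Lambda_y(Q+t\Delta,x)\,dt$ is smooth and positive. Changing variables from $x$ to $u$ gives
$$\sum_{j<k}\int_{u_*}^v(v-u)^{r_i+j}\,\Gamma_{ij}(v,u)\,\Delta_j(u)\,du=0 .$$
Here $\Gamma_{ij}$ is smooth, with $\Gamma_{ij}(v,v)=\gamma(v,v)^{r_i+j+1}\varpi(v,0)$.

Let $e_j$ be the $j$-fold integral of $\Delta_j$ starting from $u_*$. Integrate the $j$-th term by parts $j$ times; all boundary terms vanish. Then differentiate the $i$-th equation $r_i+1$ times in $v$. The result is
$$\Big|\sum_{j<k}(r_i+j)!\,\Gamma_{ij}(v,v)\,e_j(v)\Big|\le C\int_{u_*}^v\sum_j|e_j(u)|\,du .$$
The coefficient matrix is $[(r_i+j)!]$ with rows and columns scaled by positive continuous factors, so its inverse is bounded. Gronwall's lemma gives $e_j=0$, and hence $\Delta_j=0$, beyond $u_*$. This is a contradiction. ∎

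***Proof of Theorem 4:*** Let $\tilde H_z$ be the law that $\tilde Q$ would generate under exogeneity, and put $D_z=H_z-\tilde H_z$. Each $D_z$ is smooth and supported in
$$\mathcal Y:=[A(\min I_0),\,B(\max I_0)].$$
Because $\Lambda$ and $\tilde\Lambda$ are inverses of $C^3$-close functions, $\sup_z\|D_z\|_{C^2}\to0$ as $\eta\to0$. We offset $D_z$ by changing the dependence between $X$ and $U$.

Every $y\in\mathcal Y$ has a nonempty section in the open set
$$O:=\{(y,u):u\in I,\ A(u)<y<B(u)\}.$$
So there is a nonnegative $\zeta\in C_c^\infty(O)$ with $\zeta(y,\cdot)\not\equiv0$ for all $y$ in a neighborhood of $\mathcal Y$. Define $p=(p_1,p_2)^\top$ by
$$p_2=\tilde\beta'/\tilde\beta,\qquad p_1=\tilde\alpha'+(y-\tilde\alpha)\,p_2 .$$
When $\tilde Q=Q$, the Wronskian of $p_1,p_2$ in $u$ equals $(\alpha'\beta''-\alpha''\beta')/\beta\ne0$. For small $\eta$, the matrix $W(y):=\int\zeta\,pp^\top du$ is therefore uniformly invertible near $\mathcal Y$. Set
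$$\chi_z(y,u):=-D_z(y)\,\zeta(y,u)\,p^\top W(y)^{-1}(0,1)^\top,\qquad\Xi_z(x,u):=\chi_z(\tilde Q(u,x),u).$$
Then $\int\chi_zp_1\,du=0$ and $\int\chi_zp_2\,du=-D_z$.

For small $\eta$, $\Xi_z$ has compact support in $(0,1)^2$ and is small in $C^2$, uniformly in $z$. Hence $f_z(x)+\partial_x\partial_u\Xi_z(x,u)$ is a probability density. Take it as the law of $(X,U)$ given $Z=z$. Its $X$-marginal is $f_z$ and its $U$-marginal is uniform, so $U$ is independent of $Z$.

For any smooth test function $c$, integration by parts and the substitution $y=\tilde Q(u,x)$ give
$$\iint c(\tilde Q)\,\partial_x\partial_u\Xi_z\,dx\,du=\iint\chi_z\,(c''p_1+c'p_2)\,du\,dy=\int c\,D_z'\,dy .$$
So $\tilde Q(U,X)$ has conditional distribution function $\tilde H_z+D_z=H_z$. ∎

### B Proof of the Theorem in Section 4

***Proof of Theorem 5:*** Let $F_z$ be the distribution function of $f_z$, and define
$$r_n:=\max_z\big(\|\hat H_z-H_z\|_\infty+\|\hat F_z-F_z\|_\infty\big).$$
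Massart (1990) shows that an empirical distribution function based on $N$ i.i.d. draws deviates uniformly by more than $t$ with probability at most $2e^{-2Nt^2}$. A union bound over the four subsamples gives $\mathbb P(r_n>c_n)\le8e^{-nc_n^2/2}=a$.

By Lemma 1, every $\tilde\Lambda(y,\cdot)$ is monotone with values in $[0,1]$. It is thus a mixture of indicators of intervals that contain an endpoint of $[0,1]$, or are empty. Therefore
$$\Big|\int\tilde\Lambda(y,x)\,d(\hat F_z-F_z)(x)\Big|\le\|\hat F_z-F_z\|_\infty .$$
It follows that $|S_n(\tilde Q)-\delta(Q,\tilde Q)|\le r_n$ simultaneously for all $\tilde Q\in\mathcal Q$.

On the event $\{r_n\le c_n\}$, we obtain $S_n(Q)\le c_n$, so $Q\in\mathcal C_n$. Every $\tilde Q\in\mathcal C_n\cup\{\hat Q\}$ then satisfies $\delta(Q,\tilde Q)\le2c_n+1/n\le3c_n$. Parts (a) and (b) follow from Theorems 1(b) and 2. ∎
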